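\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S_+}
\newcommand{\hn}{\mathcal H^{n}}
\newcommand{\ho}{\mathcal H^{1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\x}{\mathbf x}
\newcommand{\f}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\Ar}{\mathcal A_r}
\newcommand{\wG}{\widetilde\Gamma}
\newcommand{\wtom}{\stackrel{*}{\rightharpoonup}}
\newcommand{\sube}{\mathrel{\widetilde\subset}}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\gsbd}{\mathrm{GSBD}^2}
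\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Graph epitaxy with adatoms in every dimension]{Anisotropic graph model for epitaxial crystal growth with adatoms in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the relaxed energy of a linearly elastic epitaxial film whose free surface carries adatoms. The dimension and the number of adatom species are arbitrary, and the surface tension may depend on the orientation without being convex, even, or continuous. The formula covers every limiting configuration, with or without mass constraints, and it comes with compactness and existence of minimizers. The result was known in dimension two, for one species and an isotropic surface tension.
\end{abstract}

\maketitle

\section{Introduction}

A crystalline film deposited on a substrate with a different lattice spacing is strained. It can release elastic energy by forming islands and cracks, at the price of a larger free surface. These changes of shape are driven by \emph{adatoms}, atoms that have landed on the surface and still move along it. Their density affects the surface tension. In a real crystal the surface tension also depends on the orientation, and in an alloy there are several species of adatoms.

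For models without adatoms, the relaxed energy was found in dimension two by Bonnetier and Chambolle \cite{BC} and by Fonseca, Fusco, Leoni, and Morini \cite{FFLM}. Related planar models with anisotropic tension are studied in \cite{FFLMi,KP}. In higher dimension, Chambolle and Solci \cite{CS} and Braides, Chambolle, and Solci \cite{BCS} treated films and voids with an elastic energy that controls the full gradient. Crismale and Friedrich \cite{CrFr} treated linearized elasticity, using the space GSBD of Dal Maso \cite{DM}. Their theorem for films assumes a constant surface tension, a rigid star-shaped substrate, and a bound on the height.

A continuum theory with adatoms is due to Fried and Gurtin \cite{FG}. Caroccia, Cristoferi, and Dietrich \cite{CCD} relaxed its surface energy for one species, with no elasticity and no graph constraint. They found that oscillations of the surface replace the tension by its convex sub-additive envelope. An abstract version is in \cite{CaCr}. The closest work to ours is that of Cristoferi and Fissore \cite{CF}, who relaxed the full energy of a two dimensional film with one species and an isotropic tension. Fissore \cite{Fis} then gave a phase-field approximation of that model. The three dimensional case, anisotropy, and several species are all left for future work in \cite{CF}.

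In this paper we settle these three cases together. Two effects appear that are absent from the formula of \cite{CF}. In dimension at least three, adatoms can be placed anywhere in or above the film, because thin wells and pillars have negligible area. For a tension that is not even, adatoms can be stored more cheaply at the lateral boundary than at an interior point, and the constrained problem has an additional term.

\subsection{The model}

Fix $d\ge2$ and $N\ge1$, and set $n\coloneqq d-1$. Let $\omega\subset\R^n$ be a bounded connected open set with Lipschitz boundary, and let $U\coloneqq\omega\times\R$, with points $\x=(x,y)$. For $h:\omega\to\R$ we write
\[
\Omega_h\coloneqq\{(x,y)\in U: y<h(x)\}.
\]
If $h$ is Lipschitz, $\Gamma_h$ is its graph and $\nu_h$ is the upper unit normal. It takes values in $\Sp\coloneqq\{\nu\in\R^d:|\nu|=1,\ \nu_d>0\}$. The substrate is $\omega\times(-\infty,0)$. We set $\R^N_+\coloneqq[0,\infty)^N$ and order vectors componentwise.

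A \emph{configuration} is a triple $(h,v,\mu)$. The profile $h\in L^1(\omega)$ is non-negative. The displacement $v:U\to\R^d$ is measurable and vanishes outside $\Omega_h$. The adatom distribution $\mu$ is a finite $\R^N_+$-valued Radon measure on $U$, concentrated on $\{y\ge0\}$. The configuration is \emph{regular}, and we write $(h,v,\mu)\in\Ar$, if
\begin{itemize}
\item $h$ is Lipschitz;
\item $v\in W^{1,2}(\Omega_h\cap\{y>-R\};\R^d)$ for all $R>0$, and $E(v)\coloneqq\frac12(\nabla v+\nabla v^\top)\in L^2(\Omega_h)$;
\item $\mu=u\hn\llcorner\Gamma_h$ with $u\in L^1(\Gamma_h;\R^N_+)$.
\end{itemize}
The energy of a regular configuration is
\[
\f(h,v,\mu)\coloneqq\mathcal E(h,v)+\int_{\Gamma_h}\psi(\nu_h,u)\dd\hn,
\qquad
\mathcal E(h,v)\coloneqq\int_{\Omega_h}W\big(E(v)-E_0(y)\big)\dd\x .
\]
Here $W$ is a positive definite quadratic form on symmetric matrices. The mismatch $E_0(y)$ is a fixed symmetric matrix for $y\ge0$, and is zero for $y<0$. The surface tension $\psi:\Sp\times\R^N_+\to(0,\infty)$ is a Borel function with
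\begin{equation}\label{eq:H}
c_0\coloneqq\inf\psi>0,\qquad\quad \sup_{\nu\in\Sp}\psi(\nu,s)<\infty\quad\text{for every }s\in\R^N_+ .
\end{equation}
If $\psi$ does not depend on $\nu$, the second condition is empty and \eqref{eq:H} is the hypothesis of \cite{CF}. As in \cite{CF}, the same tension is used on the film and on the bare substrate.

\subsection{The main result}

We write $(h_k,v_k,\mu_k)\to(h,v,\mu)$ if
\begin{enumerate}[label=(\roman*)]
\item $h_k\to h$ in $L^1(\omega)$;
\item $v_k\to v$ in measure on bounded subsets of $U$;
\item $\mu_k\wtom\mu$ in duality with $C_c(U)$.
\end{enumerate}
The relaxation $\overline\f(h,v,\mu)$ is the infimum of $\liminf_k\f(h_k,v_k,\mu_k)$ over all sequences in $\Ar$ that converge to $(h,v,\mu)$.

All the relaxed densities come from one convex set,
\[
\mathcal K\coloneqq\{(a,\lambda)\in\R^d\times\R^N: a\cdot\nu+\lambda\cdot s\le\psi(\nu,s)\ \text{ for all }\nu\in\Sp,\ s\in\R^N_+\},
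\]
through its support function
\[
\Phi(\xi,s)\coloneqq\sup\{a\cdot\xi+\lambda\cdot s:(a,\lambda)\in\mathcal K\}.
\]
Thus $\Phi$ is the largest lower semicontinuous, convex, positively one-homogeneous function of $(\xi,s)$ that lies below $\psi$ on $\Sp\times\R^N_+$. For $s\in\R^N_+$ and a horizontal unit vector $\nu$, we set
\begin{gather*}
\Phi^c(\nu,s)\coloneqq\min\{\Phi(\nu,s_1)+\Phi(-\nu,s_2): s_1,s_2\in\R^N_+,\ s_1+s_2=s\},\\
\theta(s)\coloneqq\Phi(0,s),\qquad\quad \theta_\partial(s)\coloneqq\min_{\zeta\in\R^n}\Phi\big((\zeta,0),s\big).
\end{gather*}

Limits of sequences with bounded energy have $h\in\bv(\omega)$ and $v$ locally in $\gsbd$. Let $\wG_h$ be the reduced boundary of $\Omega_h$ in $U$, with outer normal $\nu_h$. Let $\Omega^1_h$ be the set of points of $U$ where $\Omega_h$ has density one, and let $J_v$ be the jump set of $v$. A crack must extend up to the free surface, so we define the \emph{cuts} of $v$ by
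\begin{equation}\label{eq:cuts}
\Sigma_v\coloneqq\Omega^1_h\cap\bigcup_{q\in\mathbb Q,\ q\ge0}(J_v+qe_d).
\end{equation}
This follows \cite{CS,CrFr}. We use rational translations so that negligible parts of $J_v$ play no role. The \emph{collapsed surface} $\Sigma$ is defined as follows. If $d\ge3$, then $\Sigma\coloneqq\Sigma_v$. If $d=2$, then $\Sigma$ is the union of $\Sigma_v$ and of the vertical segments that join the points of $\supp\mu$ to the graph of $h$, completed at its jumps. We denote by $\mathcal A$ the class of configurations with this regularity, finite elastic energy, no cracks in the substrate, and $\hn(\Sigma)<\infty$ (see Definitions \ref{def:adm} and \ref{def:G}).

For $(h,v,\mu)\in\mathcal A$, write the Lebesgue decomposition $\mu=u\hn\llcorner(\wG_h\cup\Sigma)+\mu^s$, and set
\begin{equation}\label{eq:G}
\g(h,v,\mu)\coloneqq\mathcal E(h,v)+\int_{\wG_h}\Phi(\nu_h,u)\dd\hn+\int_\Sigma\Phi^c(\nu_\Sigma,u)\dd\hn+\int_U\theta\Big(\frac{\mathrm d\mu^s}{\mathrm d|\mu^s|}\Big)\dd|\mu^s|.
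\end{equation}
Outside $\mathcal A$ we set $\g\coloneqq+\infty$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $N\ge1$, and assume \eqref{eq:H}. Then $\overline\f(h,v,\mu)=\g(h,v,\mu)$ for every configuration $(h,v,\mu)$.
\end{theorem}

\begin{theorem}\label{thm:mass}
In the same setting, fix $M>0$ and $m\in(0,\infty)^N$. Let $\Ar(m,M)$ be the class of regular configurations with $\mu(U)=m$ and $\int_\omega h\dd x=M$, and let $\overline\f_{m,M}$ be the relaxation of $\f$ along sequences in this class.
\begin{enumerate}[label=(\alph*)]
\item For every configuration,
\[
\overline\f_{m,M}(h,v,\mu)=\begin{cases}\g(h,v,\mu)+\theta_\partial\big(m-\mu(U)\big)&\text{if }\int_\omega h\dd x=M\text{ and }\mu(U)\le m,\\ +\infty&\text{otherwise.}\end{cases}
\]
\item Every sequence in $\Ar(m,M)$ with bounded energy has a convergent subsequence, after a suitable infinitesimal rigid motion is subtracted from each $v_k$ in $\Omega_{h_k}$.
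\item $\overline\f_{m,M}$ attains its minimum, which equals $\inf_{\Ar(m,M)}\f$. If $\psi$ is invariant under $(\nu',\nu_d)\mapsto(-\nu',\nu_d)$, then $\theta_\partial=\theta$ and some minimizer has $\mu(U)=m$.
\end{enumerate}
\end{theorem}

In dimension two we also obtain the relaxation for the finer convergence of \cite{CF}. There, the complements $\R^2\setminus\Omega_{h_k}$ converge to $\R^2\setminus\Omega_h$ in the Hausdorff sense, $v_k\rightharpoonup v$ in $W^{1,2}_{\rm loc}(\Omega_h;\R^2)$, and $\mu_k\wtom\mu$ in $\R^2$. Let $h^-(x)$ and $h^+(x)$ be the smaller and the larger of the one-sided limits of $h$ at $x$.

\begin{theorem}\label{thm:2d}
Let $d=2$ and assume \eqref{eq:H}. Let $h\ge0$ be lower semicontinuous with finite pointwise variation, and set
\[
\Gamma_h\coloneqq\{(x,y)\in U:h(x)\le y\le h^+(x)\},\qquad\Gamma^c_h\coloneqq\{(x,y)\in U:h(x)\le y<h^-(x)\}.
\]
Let $v\in W^{1,2}(\Omega_h;\R^2)$, and let $\mu$ be concentrated on $\Gamma_h$. Then the relaxation of $\f$ at $(h,v,\mu)$ for the convergence of \cite{CF}, along regular configurations with $v_k\in W^{1,2}(\Omega_{h_k};\R^2)$, is given by \eqref{eq:G} with $\Sigma=\Gamma_h^c$. If $\int_\omega h\dd x=M>0$ and $\mu(U)=m\in(0,\infty)^N$, the same value is obtained along sequences in $\Ar(m,M)$.
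\end{theorem}

\begin{remark}
If $\psi=\psi(s)$, then $\Phi(\nu,\cdot)$ is the convex sub-additive envelope $\widetilde\psi$, extended by continuity to the boundary of $\R^N_+$ (Lemma \ref{lem:Phi}). For $N=1$, Theorem \ref{thm:2d} then gives the formula of \cite[Theorems 1.1 and 1.2]{CF}, with $\widetilde\psi(0)$ read as $\widetilde\psi(0^+)$. Our recovery sequences agree with $v$ in the substrate, so the results also hold for a rigid substrate. In particular, for quadratic elastic energies, the star-shapedness and the height bound of \cite{CrFr} are not needed.
\end{remark}

\begin{remark}
The following examples explain the form of the statements.
\begin{enumerate}[label=(\roman*)]
\item Hausdorff convergence loses the film when $d\ge3$. By Theorem \ref{thm:limsup} with $Z=\omega\times[0,\infty)$, every element of $\mathcal A$ has a recovery sequence for which $\R^d\setminus\Omega_{h_k}$ converges to the complement of the substrate.
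\item The inequality $\theta_\partial\le\theta$ can be strict. For $N=1$ and $\psi(\nu,s)=1+2(s-\nu_1)^+$, we have $\Phi(\xi,s)=|\xi|+2(s-\xi_1)^+$ when $\xi_d,s\ge0$. So $\theta(s)=2s$ and $\theta_\partial(s)=s$.
\item The second condition in \eqref{eq:H} cannot be dropped. Let $d\ge3$, $N=1$, and $\psi(\nu,s)=\nu_d^{-d}+s$. Convergent profiles with bounded energy are bounded in $W^{1,d+1}(\omega)$. They converge uniformly, so the limit measure lies on the graph. But $\theta(s)=s$, and \eqref{eq:G} is finite for a flat film with a Dirac mass above it.
\end{enumerate}
\end{remark}

\section{Strategy of the proof}

The lower bound of \cite{CF} splits a neighborhood of each cut into a left and a right half. In higher dimension there is no evident way to assign the adatoms of an approximating surface to one of the two faces of a cut. We avoid this by duality. The density $\Phi^c$ is a supremum over pairs $(a,\lambda),(b,\lambda)\in\mathcal K$ with the \emph{same} $\lambda$: the two faces share one chemical potential. For such a pair the adatom term is linear, and it passes to the limit. What remains is a statement about the normals alone. We prove it by slicing, as in \cite{BCS,CrFr}.

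For the upper bound, the main task is to approximate $(h,v)$ by regular pairs whose area tends to $\hn(\wG_h)+2\hn(\Sigma)$. A construction of this kind is given in \cite{CrFr} under the hypotheses recalled above. We need it without them, and we give a direct proof in two steps. First, we integrate a suitable cut-off function along vertical lines. This gives a Lipschitz profile with the right area that passes below most of $\wG_h\cup\Sigma_v$. Second, we remove the remaining cracks by the method of good and bad cubes based on the Korn--Poincar\'e inequality \cite{CCF,ChCr19,CrFr}. We call a cube good if it lies below a cube that is almost full and almost uncracked. The good region is then a subgraph. The same lemma gives compactness.

Convergence of the areas, together with the lower bound, determines the limit distribution of the normals, as in Reshetnyak's continuity theorem. This allows us to place the adatoms as a function of position and normal. Finally, we pass from $\Phi$ to $\psi$ by lamination. This step is an anisotropic version of the wriggling of \cite{CCD,CF}.

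\section{Preliminaries}

We write $A\sube B$ if $\hn(A\setminus B)=0$. Rectifiable means countably $\hn$-rectifiable.

\subsection{Subgraphs and rectifiable sets}

We use the following standard facts \cite{AFP,Fed,Giu}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} A function $h\in L^1(\omega)$ is in $\bv(\omega)$ if and only if $\Omega_h$ has finite perimeter in $U$. In this case $\hn(\wG_h\cap(B\times\R))$ is the total variation of $(Dh,\mathcal L^n)$ on the Borel set $B$, and $\int_{\wG_h}\nu_h\cdot e_d\dd\hn=|\omega|$. At $\hn$-a.e.\ point of $U\setminus(\Omega_h^1\cup\wG_h)$ the set $\Omega_h$ has density zero. If $d=2$, then $\wG_h$ agrees with $\{h^-\le y\le h^+\}$ up to an $\ho$-null set.
\item\label{B2} A bounded $h\in\bv(\omega)$ has an extension $\bar h\in\bv_{\rm loc}(\R^n)$ with the same bounds and with $|D\bar h|(\partial\omega)=0$. Its mollifications $h_j$ satisfy $h_j\to h$ in $L^1(\omega)$ and $\hn(\Gamma_{h_j})\to\hn(\wG_h)$.
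\item\label{B3} If $K\subset\R^d$ is a Lipschitz image of a compact subset of $\R^n$, then $r^{-1}|\{\dist(\cdot,K)<r\}|\to2\hn(K)$ as $r\to0$ \cite[3.2.39]{Fed}. A rectifiable Borel set of finite measure contains such sets $K$ with almost all of its measure.
\item\label{B4} If $R$ is a rectifiable Borel set and $|\xi|=1$, then
\[
\int_R|\xi\cdot\nu_R|\dd\hn=\int_{\xi^\perp}\#\big(R\cap(p+\R\xi)\big)\dd\hn(p).
\]
\end{enumerate}

\subsection{Generalized functions of bounded deformation}

Let $A\subset\R^d$ be bounded and open. A function $v\in\mathrm{GSBD}(A)$ has an approximate symmetric gradient $E(v)$ and a rectifiable jump set $J_v$, with jump $[v]$ \cite{DM}. It belongs to $\gsbd(A)$ if $E(v)\in L^2(A)$ and $\hn(J_v)<\infty$. For every unit vector $\xi$, on almost every line parallel to $\xi$, the restriction of $v\cdot\xi$ jumps exactly at the points of $J_v$ where $[v]\cdot\xi\ne0$ \cite[Theorem 8.1]{DM}.

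We also use two standard consequences of the definition. If $K$ is relatively closed in $A$ and $\hn(K)<\infty$, then every $v\in W^{1,2}(A\setminus K;\R^d)$ is in $\gsbd(A)$, with $J_v\sube K$. If $v\in\gsbd(A)$ and $F$ has finite perimeter, then $v\chi_F\in\gsbd(A)$, with $E(v\chi_F)=E(v)\chi_F$ and $J_{v\chi_F}\sube\partial^*F\cup(J_v\cap F^1)$.

\begin{theorem}[{\cite[Theorem 11.3]{DM}, \cite[Theorem 1.1]{ChCr21}}]\label{thm:closure}
Let $v_k\in\gsbd(A)$ converge in measure to $v:A\to\R^d$, with $\|E(v_k)\|_{L^2}+\hn(J_{v_k})$ bounded. Then $v\in\gsbd(A)$ and $E(v_k)\rightharpoonup E(v)$ in $L^2(A)$.
\end{theorem}

\begin{theorem}[{\cite{CCF}; see \cite[Section 2]{ChCr21} for this form}]\label{thm:KP}
Let $Q\subset\R^d$ be an open cube of side $r$, and let $v\in\gsbd(Q)$. There are a Borel set $P\subset Q$ and an affine map $a$ with $E(a)=0$ such that
\[
|P|\le Cr\hn(J_v),\qquad\int_{Q\setminus P}|v-a|^2\dd\x\le Cr^2\int_Q|E(v)|^2\dd\x,
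\]
where $C$ depends only on $d$.
\end{theorem}

\subsection{On the surface energy}

Let $\mathcal C\coloneqq\{(\xi,s)\in\R^d\times\R^N_+:\xi_d\ge0\}$.

\begin{lemma}\label{lem:Phi}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $\Phi=+\infty$ outside $\mathcal C$, and $c_0|\xi|\le\Phi(\xi,s)\le C(|\xi|+|s|)$ on $\mathcal C$.
\item $\Phi$ is continuous on $\mathcal C$. If $Y_k,Y'_k$ are $\mathcal C$-valued functions, bounded in $L^1$ of some measure, and $Y_k-Y_k'\to0$ in $L^1$, then $\Phi(Y_k)-\Phi(Y'_k)\to0$ in $L^1$.
\item If $\psi=\psi(s)$, then $\Phi(\nu,s)=\widetilde\psi(s)$ for $\nu\in\overline{\Sp}$ and $s\in(0,\infty)^N$. Here $\widetilde\psi$ is the supremum of the convex sub-additive functions below $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\mathcal K$ contains $(a,0)$ for $|a|\le c_0$, and $(-te_d,-\lambda)$ for $t\ge0$ and $\lambda\in\R^N_+$. This gives the first claim and the lower bound. By \eqref{eq:H} and lower semicontinuity, $\Phi(\cdot,s)$ is bounded on $\overline{\Sp}$ for each $s\in\R^N_+$. Hence $\Phi(\xi,0)\le C|\xi|$ for $\xi_d\ge0$, and $2\Phi(0,s)\le\Phi(e_1,s)+\Phi(-e_1,s)<\infty$. Apply this to the basis vectors of $\R^N$ and use sub-additivity.

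(ii) Let $Y\in\mathcal C$ and $t\in(0,1)$. If $Y'\in\mathcal C$ is close to $Y$, then $Y'-tY\in\mathcal C$, so $\Phi(Y')\le t\Phi(Y)+C|Y'-tY|$. Letting $Y'\to Y$ and $t\to1$ gives upper semicontinuity. By homogeneity and uniform continuity on compact sets, for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
|\Phi(Y)-\Phi(Y')|\le\varepsilon(|Y|+|Y'|)+C_\varepsilon|Y-Y'|\qquad\text{for }Y,Y'\in\mathcal C.
\]
The second claim follows.

(iii) If $(a,\lambda)\in\mathcal K$, then $\alpha\coloneqq\sup_{\nu\in\Sp}a\cdot\nu\ge0$ and $\alpha+\lambda\cdot s\le\psi(s)$ for all $s$. Conversely, every such $(\alpha,\lambda)$ gives $(\alpha\nu,\lambda)\in\mathcal K$ for all unit vectors $\nu$. So $\Phi(\nu,\cdot)$ is the supremum of the affine minorants $\alpha+\lambda\cdot s$ of $\psi$ with $\alpha\ge0$. These are convex and sub-additive. On the other hand, an affine function that supports a convex sub-additive function at $s\in(0,\infty)^N$ has $\alpha\ge0$, as one sees by evaluating at $2s$.
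\end{proof}

In particular, the minima that define $\Phi^c$ and $\theta_\partial$ are attained.

\section{Setting}

\begin{definition}\label{def:adm}
A pair $(h,v)$ is \emph{admissible} if
\begin{itemize}
\item $h\in\bv(\omega)$, $h\ge0$, and $v=0$ a.e.\ outside $\Omega_h$;
\item $v\in\gsbd(\omega\times(-R,R))$ and $v\in W^{1,2}(\omega\times(-R,0);\R^d)$ for all $R>0$;
\item $E(v)\in L^2(U)$ and $\hn(\Sigma_v)<\infty$.
\end{itemize}
For such a pair we set $S\coloneqq\wG_h\cup\Sigma_v$. Note that $S\sube\{y\ge0\}$. The pair is \emph{regular} if $(h,v,0)\in\Ar$. A regular pair is admissible, and its set $\Sigma_v$ is negligible.
\end{definition}

To treat both topologies at once, we prescribe a set that the graphs must approach.

\begin{definition}\label{def:G}
Let $Z\subset\omega\times[0,\infty)$. A sequence of Lipschitz profiles $h_k$ \emph{reaches} $Z$ if $\dist(\x,\Gamma_{h_k})\to0$ for every $\x\in Z$. Given $h\in\bv(\omega)$, set $\Sigma(Z)\coloneqq\emptyset$ if $d\ge3$, and
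\[
\Sigma(Z)\coloneqq\bigcup_{(x,t)\in Z}\{(x,y): t\le y<h^-(x)\ \text{ or }\ h^+(x)<y\le t\}\qquad\text{if }d=2.
\]
Let $\Sigma\coloneqq\Sigma_v\cup\Sigma(Z)$. If $(h,v)$ is admissible and $\hn(\Sigma)<\infty$, we define $\g_Z(h,v,\mu)$ by \eqref{eq:G}. Otherwise $\g_Z(h,v,\mu)\coloneqq+\infty$. The functional $\g$ corresponds to $Z=\supp\mu$, the support being taken in $U$, and $\mathcal A$ is the class where it is finite.
\end{definition}

If $\Sigma(Z)$ has finite length, it is a countable union of vertical segments. The set $\Sigma$ is disjoint from $\wG_h$, and its normal is horizontal by Lemma \ref{lem:cuts} below. So \eqref{eq:G} is well defined.

\begin{remark}\label{rem:reach}
A sequence in $\Ar$ that converges to $(h,v,\mu)$ reaches $\supp\mu$. The set of all points reached by a sequence is closed in $U$. If $d=2$, its vertical sections are intervals, by the intermediate value theorem. If moreover $h_k\to h\in\bv(\omega)$ in $L^1$, this set contains the points $(x,h^\pm(x))$, and hence all of $\{h^-\le y\le h^+\}$.
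\end{remark}

\begin{definition}
Admissible pairs $(h_k,v_k)$ converge \emph{strongly} to $(h,v)$ if $h_k\to h$ in $L^1(\omega)$, $v_k\to v$ in measure on bounded sets, and $E(v_k)\to E(v)$ in $L^2(U)$.
\end{definition}

This convergence is metrizable, and it is preserved by vertical translations that tend to zero. We have
\begin{equation}\label{eq:E}
\mathcal E(h,v)=\int_UW\big(E(v)-E_0\chi_{\Omega_h}\big)\dd\x,
\end{equation}
so $\mathcal E$ is continuous under strong convergence.

\begin{remark}\label{rem:ext}
Let $(h,v)$ be regular. Then $v|_{\Omega_h}$ has an extension $\bar v$ to $U$ that belongs to $W^{1,2}(\omega\times(-1,\infty);\R^d)$. If $h_j\ge0$ are Lipschitz and $h_j\to h$ in $L^1$, the pairs $(h_j,\bar v\chi_{\Omega_{h_j}})$ are regular and converge strongly to $(h,v)$. When we perturb a regular profile, we use this displacement unless we say otherwise.
\end{remark}

For a regular configuration, let $\rho(x)\coloneqq u(x,h(x))\sqrt{1+|\nabla h(x)|^2}$ be the \emph{projected density}. Then $\mu$ is the image of $\rho\dd x$ under $x\mapsto(x,h(x))$, and
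\[
\int_{\Gamma_h}\psi(\nu_h,u)\dd\hn=\int_\omega f(\nabla h,\rho)\dd x,\qquad
\mathcal S(h,\rho)\coloneqq\int_{\Gamma_h}\Phi(\nu_h,u)\dd\hn=\int_\omega\Phi\big((-\nabla h,1),\rho\big)\dd x,
\]
where
\[
f(p,s)\coloneqq\sqrt{1+|p|^2}\;\psi\Big(\frac{(-p,1)}{\sqrt{1+|p|^2}},\frac{s}{\sqrt{1+|p|^2}}\Big).
\]
Along a sequence we write $\Omega_k$, $\Gamma_k$, $\nu_k$ for $\Omega_{h_k}$, $\Gamma_{h_k}$, $\nu_{h_k}$. We denote by $V_k$ the image of $\hn\llcorner\Gamma_k$ under $\x\mapsto(\x,\nu_k(\x))$. It is a measure on $U\times\overline{\Sp}$.

\section{Technical results}

We begin with the dual formula for the energy density of the cuts.

\begin{lemma}\label{lem:dual}
For every horizontal unit vector $\nu$ and every $s\in\R^N_+$,
\[
\Phi^c(\nu,s)=\sup\{(a-b)\cdot\nu+\lambda\cdot s:(a,\lambda)\in\mathcal K,\ (b,\lambda)\in\mathcal K\}.
\]
\end{lemma}

\begin{proof}
Let $\Psi(\xi,\xi',s)\coloneqq\inf\{\Phi(\xi,s_1)+\Phi(\xi',s_2):s_1+s_2=s\}$ on $\R^d\times\R^d\times\R^N$. This function is non-negative, convex, and positively one-homogeneous. It is lower semicontinuous, since only the compact range $0\le s_1\le s$ matters. Hence it is the supremum of its linear minorants. We have $\Psi(\xi,0,s)\le\Phi(\xi,s)$ and $\Psi(0,\xi',s)\le\Phi(\xi',s)$, and $\mathcal K$ is closed and convex. So $a\cdot\xi+b\cdot\xi'+\lambda\cdot s$ is a minorant exactly when $(a,\lambda)$ and $(b,\lambda)$ belong to $\mathcal K$. Take $\xi=\nu$ and $\xi'=-\nu$.
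\end{proof}

\begin{lemma}\label{lem:cuts}
Let $(h,v)$ be admissible. Then the normal to $\Sigma_v$ is horizontal $\hn$-a.e., and
\begin{equation}\label{eq:up}
(\Sigma_v+te_d)\cap\Omega_h^1\sube\Sigma_v\qquad\text{for every real }t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
At a.e.\ $x$ the function $h$ is approximately differentiable, and the vertical section of $\Omega^1_h$ over $x$ is the open half-line $(-\infty,h(x))$. By \eqref{eq:cuts}, the section of $\Sigma_v$ is then empty or infinite. By \ref{B4} it is finite for a.e.\ $x$. So it is empty for a.e.\ $x$, and \ref{B4} gives $\nu_{\Sigma_v}\cdot e_d=0$ a.e.

For rational $t$, the inclusion \eqref{eq:up} holds everywhere. Let $t>0$ be real, and let $K\subset(\Sigma_v+te_d)\cap\Omega_h^1$ be compact. The set $\Omega^1_h$ is stable under downward translations, so $K-(t-q)e_d\subset\Sigma_v$ for rational $q\in[0,t)$. Letting $q\to t$, we find $\hn(\Sigma_v\cap A)\ge\hn(K)$ for every open $A\supset K$. Since $\hn(\Sigma_v)<\infty$, this gives $\hn(\Sigma_v\cap K)\ge\hn(K)$, that is, $K\sube\Sigma_v$. We conclude by inner regularity.
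\end{proof}

The next lemma gives a profile that passes below most of $S$. The use of the levels above $1/2$ of a mollified characteristic function is a known way to approximate sets from inside; see \cite{CT}.

\begin{lemma}\label{lem:below}
Let $(h,v)$ be admissible with $h\le T$, and let $\eta>0$. There is a Lipschitz function $g:\R^n\to[0,T+1]$ such that
\[
\|g-h\|_{L^1(\omega)}\le\eta,\qquad\hn(\Gamma_g)\le\hn(\wG_h)+2\hn(\Sigma_v)+\eta,\qquad\hn(S\cap\Omega_{g-\eta})\le\eta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a cut-off function.} Let $F\subset\R^d$ be the subgraph of the extension in \ref{B2}. Let $\chi_k$ be the convolution of $\chi_F$ with a radial mollifier of radius $1/k$. Since $|D\chi_F|(\partial U)=0$, we have $\int_U|\nabla\chi_k|\to\hn(\wG_h)$. Put $\alpha_k\coloneqq(2\chi_k-1)^+$ and $\alpha'_k\coloneqq\min\{2\chi_k,1\}$. Both tend to $\chi_F$ in $L^1_{\rm loc}$, and $|\nabla\alpha_k|+|\nabla\alpha_k'|=2|\nabla\chi_k|$ a.e. Lower semicontinuity applied to $\alpha'_k$ gives
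\[
\limsup_k\int_U|\nabla\alpha_k|\dd\x\le\hn(\wG_h).
\]
Moreover $\chi_k\to1/2$ on $\wG_h$, and $\chi_k\to0$ at the points of density zero. Hence $\alpha_k\to0$ at $\hn$-a.e.\ point of $U\setminus\Omega^1_h$.

By \ref{B3}, choose compact sets $K_k\subset\Sigma_v\cap\{y\ge0\}$ and radii $r_k\le1/k$ with
\[
\hn(\Sigma_v\setminus K_k)\le2^{-k},\qquad|\{\dist(\cdot,K_k)<r_k\}|\le r_k\big(2\hn(\Sigma_v)+1/k\big).
\]
Set $\phi_k\coloneqq\alpha_k\min\{1,\dist(\cdot,K_k)/r_k\}$. This is a Lipschitz function with values in $[0,1]$. It equals $1$ for $y\le-1$ and $0$ for $y\ge T+1$. We have $\phi_k-\chi_{\Omega_h}\to0$ in $L^1(U)$, and
\begin{equation}\label{eq:cutoff}
\limsup_k\int_U|\nabla\phi_k|\dd\x\le\hn(\wG_h)+2\hn(\Sigma_v).
\end{equation}
By the Borel--Cantelli lemma, $\phi_k\to0$ at $\hn$-a.e.\ point of $B\coloneqq\Sigma_v\cup(U\setminus\Omega_h^1)$.

\emph{Step 2: vertical integration.} Define
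\[
g_k(x)\coloneqq-1+\int_{-1}^{\infty}\phi_k(x,y)\dd y .
\]
Then $g_k$ is Lipschitz, $g_k\le T+1$, and $g_k\to h$ in $L^1(\omega)$. For a.e.\ $x$ we have $(\nabla g_k(x),-1)=\int_\R\nabla\phi_k(x,y)\dd y$. Therefore $\hn(\Gamma_{g_k})\le\int_U|\nabla\phi_k|$.

By \eqref{eq:up}, $S+te_d\sube B$ for every $t\ge0$. By Fubini's theorem, for $\hn$-a.e.\ $(x,y)\in S$ we have $\phi_k(x,y+t)\to0$ for a.e.\ $t>0$. At such a point, with $y\geq0$, dominated convergence gives
\[
g_k^+(x)\le y+\int_0^{T+1}\phi_k(x,y+t)\dd t\longrightarrow y .
\]
Since $\hn(S)<\infty$, it follows that $\hn(S\cap\Omega_{g_k^+-\eta})\to0$. In view of \eqref{eq:cutoff}, the positive part $g\coloneqq g_k^+$ has the required properties for large $k$.
\end{proof}

We now approximate the displacement on a subgraph made of cubes.

\begin{lemma}\label{lem:grid}
Let $\omega'\Subset\omega$ be open. There are $L,\delta_0>0$, depending only on $\omega$ and $\omega'$, and $C>0$, depending only on $d$, with the following property. For every admissible pair $(h,v)$ and every $\delta\in(0,\delta_0)$ there exist
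\begin{itemize}
\item a function $b_\delta:\omega\to\delta\Z\cap[-2\delta,\infty)$, constant on the open cubes of the grid $\delta\Z^n$, whose subgraph $G_\delta\coloneqq\Omega_{b_\delta}$ is open,
\item a locally Lipschitz map $w_\delta:\R^d\to\R^d$,
\item a measurable set $R_\delta\subset\{y>-3\delta\}$ with $|R_\delta|\le C\delta\hn(S)$,
\end{itemize}
such that:
\begin{enumerate}[label=(\roman*)]
\item $\hn(A\cap\partial G_\delta)\le C\hn\big(S\cap\{\dist(\cdot,A)\le L\delta\}\big)$ for every open $A\subset U$;
\item the set $O_\delta\coloneqq(\Omega_h\cap(\omega'\times\R))\setminus R_\delta$ lies in $G_\delta$, and $\|w_\delta-v\|_{L^2(O_\delta)}\le C\delta\|E(v)\|_{L^2(U)}$;
\item $\|E(w_\delta)-E(v)\|_{L^2(G_\delta)}$ is at most $L\|E(v)\|_{L^2(U)}$, and tends to zero as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants $C$ and $L$ may increase from line to line.

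\emph{Step 1: the cubes.} There is a field $X\in C_c^\infty(\R^n;\R^n)$, vanishing near $\overline{\omega'}$, such that for small $\delta$
\begin{equation}\label{eq:X}
x+\delta X(x)+(-2\delta,2\delta)^n\subset\omega\qquad\text{whenever }\big(x+(-\delta,\delta)^n\big)\cap\omega\ne\emptyset .
\end{equation}
Indeed, cover $\partial\omega$ by finitely many small balls in which $\omega$ is a Lipschitz supergraph. In each ball, the signed distance from $\partial\omega$, positive in $\omega$, has derivative at least $c>0$ a.e.\ in the corresponding inward direction. Glue these directions by a partition of unity near $\partial\omega$, and multiply the result by $4\sqrt n/c$.

Let $\mathcal Z$ be the set of nodes $z=(z',z_d)\in\delta\Z^d$ such that $z+(-\delta,\delta)^d$ meets $U$. For $z\in\mathcal Z$, set
\[
Q_z\coloneqq z+\delta(X(z'),0)+(-2\delta,2\delta)^d,\qquad\sigma_z\coloneqq\hn(S\cap Q_z).
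\]
By \eqref{eq:X}, $Q_z\subset U$. Call $z,\hat z\in\mathcal Z$ \emph{neighbors} if $|z-\hat z|_\infty\le\delta$. For small $\delta$, neighbors satisfy $|Q_z\cap Q_{\hat z}|\ge(2\delta)^d$, and the overlap of the cubes $Q_z$ is bounded by a dimensional constant.

Let $C_1=C_1(d)$ be such that Theorem \ref{thm:KP} on $Q_z$ gives $|P|\le C_1\delta\hn(J_v)$, and such that the relative isoperimetric inequality gives
\begin{equation}\label{eq:iso}
\min\{|Q_z\cap\Omega_h|,|Q_z\setminus\Omega_h|\}\le C_1\delta\sigma_z .
\end{equation}
Put $\kappa\coloneqq1/(4C_1)$. Call $z$ \emph{clean} if $\sigma_z\le\kappa\delta^n$ and $|Q_z\setminus\Omega_h|\le\frac12|Q_z|$. Call $z$ \emph{good} if $z+j\delta e_d$ is clean for some integer $j\ge0$, and \emph{bad} otherwise. Nodes with $z_d\le-2\delta$ are clean. Nodes with large $z_d$ are bad, because $h\in L^1$. Every node above a bad node is bad. Therefore
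\[
G_\delta\coloneqq U\setminus\bigcup_{z\text{ bad}}\big(z+[-\delta,\delta]^d\big)
\]
is the open subgraph of a function $b_\delta$ as in the statement. If an open cube of the grid $\delta\Z^d$ meets $G_\delta$, then all its vertices are good nodes.

\emph{Step 2: proof of (i).} We claim that a bad node $\hat z$ with a good neighbor $z$ has $\sigma_{\hat z}>\kappa\delta^n$. Otherwise, since $\hat z$ is not clean, \eqref{eq:iso} gives $|Q_{\hat z}\cap\Omega_h|\le\delta^d/4$. Since $z$ lies below a clean node and $\Omega_h$ is a subgraph, \eqref{eq:iso} also gives $|Q_z\setminus\Omega_h|\le\delta^d/4$. This contradicts $|Q_z\cap Q_{\hat z}|\ge(2\delta)^d$.

A point of $U\cap\partial G_\delta$ lies on the boundary of $\hat z+[-\delta,\delta]^d$ for some bad $\hat z$. It also lies in the closure of an open grid cube that meets $G_\delta$. Some vertex of that cube is a good neighbor of $\hat z$. By the claim, the boundary of $\hat z+[-\delta,\delta]^d$ has area at most $C\sigma_{\hat z}$. Summing over the nodes $\hat z$ that arise from points of $A$ gives (i).

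\emph{Step 3: local affine maps.} Let $A_z$ be the mean of $E(v)$ on $Q_z$. For a good node $z$, let $\bar z=z+te_d$ be the lowest clean node with $t\ge0$, and set $F\coloneqq\Omega_h-te_d\subset\Omega_h$. By \eqref{eq:up},
\[
J_v\cap F^1\subset\Sigma_v\cap(\Omega^1_h-te_d)\sube\Sigma_v-te_d .
\]
So, up to a null set, the jump set of $(v(\x)-A_z\x)\chi_F$ in $Q_z$ is contained in $S-te_d$. Its measure is thus at most $\sigma_{\bar z}$. Apply Theorem \ref{thm:KP} to this function, and add $Q_z\setminus F$ to the exceptional set. Note that $|Q_z\setminus F|=|Q_{\bar z}\setminus\Omega_h|\le C_1\delta\sigma_{\bar z}$. We obtain an affine map $a_z$ with $E(a_z)=A_z$, and a set $P_z\subset Q_z$, such that
\begin{equation}\label{eq:az}
|P_z|\le2C_1\delta\sigma_{\bar z}\le\frac{\delta^d}2,\qquad\int_{Q_z\setminus P_z}|v-a_z|^2\dd\x\le C\delta^2\int_{Q_z}|E(v)-A_z|^2\dd\x .
\end{equation}
If $\sigma_{\bar z}=0$ we take $P_z=\emptyset$. Define
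\[
w_\delta\coloneqq\sum_{z\text{ good}}\varphi_za_z,\qquad\varphi_z(\x)\coloneqq\prod_{i=1}^d\Big(1-\frac{|\x_i-z_i|}\delta\Big)^+ .
\]

\emph{Step 4: proof of (ii).} Set
\[
R_\delta\coloneqq\bigcup_{z\text{ clean}}P_z\ \cup\bigcup_{z\text{ not clean}}(Q_z\cap\Omega_h).
\]
Only nodes with $z_d\ge-\delta$ contribute. By \eqref{eq:iso} and \eqref{eq:az}, the node $z$ contributes a volume of at most $C\delta\sigma_z$. So $R_\delta$ is as in the statement. Let $\x\in O_\delta$ and $|\x-z|_\infty\le\delta$. For small $\delta$ we have $X(z')=0$, and so $\x\in Q_z$. Hence $z$ is clean and $\x\notin P_z$. It follows that $\x\in G_\delta$ and that $|w_\delta-v|^2\le\sum_z\varphi_z|a_z-v|^2$ at $\x$. Now integrate and use \eqref{eq:az}.

\emph{Step 5: proof of (iii).} Extend $E(v)$ by zero to $\R^d$. Let $Q_z^*\supset Q_z$ be the cube with center $z$ and side $2(2+\sup|X|)\delta$, and put $\epsilon_z\coloneqq\int_{Q^*_z}|E(v)-A_z|^2$. Then
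\begin{equation}\label{eq:osc}
\sum_z\epsilon_z\le L\|E(v)\|_{L^2}^2,\qquad\lim_{\delta\to0}\sum_z\epsilon_z=0 .
\end{equation}
The bound follows from bounded overlap, and holds for any $L^2$ function in place of $E(v)$. The limit is clear for functions in $C_c(\R^d)$, and follows in general by density.

Let $D$ be an open grid cube that meets $G_\delta$, and let $z,\hat z$ be two of its vertices. The set $P\coloneqq(Q_z\cap Q_{\hat z})\setminus(P_z\cup P_{\hat z})$ lies in $Q_z^*$ and has measure at least $\delta^d$. Every affine map $a$ therefore satisfies $\int_{Q^*_z}|a|^2\le L\int_P|a|^2$. By \eqref{eq:az},
\[
\int_D|a_z-a_{\hat z}|^2\dd\x\le L\delta^2(\epsilon_z+\epsilon_{\hat z}).
\]
Fix $\hat z$, and let $z$ run over the vertices of $D$. On $D$ we have $\sum_z\varphi_z=1$, so
\[
E(w_\delta)-E(v)=\sum_z\varphi_z\big(A_z-E(v)\big)+\sum_z\operatorname{sym}\big((a_z-a_{\hat z})\otimes\nabla\varphi_z\big).
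\]
Thus $\int_D|E(w_\delta)-E(v)|^2\le L\sum_z\epsilon_z$. Sum over $D$ and use \eqref{eq:osc}.
\end{proof}

The last result of this section is the wriggling construction. Each lamination in it uses finitely many slopes and densities, so no continuity of $\psi$ is needed.

\begin{proposition}\label{prop:wriggle}
Let $h\ge0$ be Lipschitz on $\omega$, and let $\rho\in L^1(\omega;\R^N_+)$. There are Lipschitz functions $h_j\ge0$ and densities $\rho_j\in L^1(\omega;\R^N_+)$ such that $h_j\to h$ uniformly, $\int_\omega\phi\rho_j\to\int_\omega\phi\rho$ for all $\phi\in C(\overline\omega)$, and
\[
\limsup_j\int_\omega f(\nabla h_j,\rho_j)\dd x\le\mathcal S(h,\rho).
\]
If $\int_\omega\rho\in(0,\infty)^N$, we can also require $\int_\omega\rho_j=\int_\omega\rho$.
\end{proposition}

\begin{proof}
For $(p,s)\in\R^n\times\R^N_+$, let $\hat f(p,s)$ be the least $\gamma\ge0$ with the following property. For every bounded open convex polytope $P\subset\R^n$ and every $\varepsilon>0$, there are a Lipschitz function $\phi:\overline P\to[0,\varepsilon]$ vanishing on $\partial P$, and $\tilde\rho\in L^1(P;\R^N_+)$, such that
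\[
\int_{P\cap\omega}\tilde\rho\dd x=|P\cap\omega|\,s,\qquad\int_{P\cap\omega}f(p+\nabla\phi,\tilde\rho)\dd x\le\gamma|P\cap\omega|+\varepsilon .
\]
Clearly $0\le\hat f\le f<\infty$.

\emph{Step 1: $\hat f$ is convex.} Let $(p,s)=t(p_1,s_1)+(1-t)(p_2,s_2)$ with $t\in(0,1)$, and fix a polytope $P$ that meets $\omega$. Let $\Lambda\ge0$ be the continuous $1$-periodic function with $\Lambda(0)=0$, slope $1-t$ on $(0,t)$, and slope $-t$ on $(t,1)$. If $p_1\ne p_2$, put $e\coloneqq p_1-p_2$ and
\[
\phi_r(x)\coloneqq\min\{r\Lambda(e\cdot x/r),\dist(x,\partial P)\}.
\]
If $p_1=p_2$, take any $e\ne0$ and $\phi_r\coloneqq0$. Let $P_r(\tau)$ be the set of $x\in P$ for which the fractional part of $e\cdot x/r$ is less than $\tau$. Outside a set whose measure tends to zero with $r$, the slope $p+\nabla\phi_r$ equals $p_1$ on $P_r(t)$ and $p_2$ elsewhere. Also $|P_r(t)\cap\omega|\to t|P\cap\omega|$.

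Choose $t_r$ with $|P_r(t_r)\cap\omega|=t|P\cap\omega|$. Let $\rho_r$ equal $s_1$ on $P_r(t_r)$ and $s_2$ elsewhere, so that its mean on $P\cap\omega$ is $s$. The sets $P_r(t)$ and $P_r(t_r)$ are nested, and hence they differ in $\omega$ by a set of vanishing measure. The pair $(p+\nabla\phi_r,\rho_r)$ takes values in a finite set independent of $r$. Therefore
\[
\lim_{r\to0}\int_{P\cap\omega}\hat f(p+\nabla\phi_r,\rho_r)\dd x=\big(t\hat f(p_1,s_1)+(1-t)\hat f(p_2,s_2)\big)|P\cap\omega| .
\]
For fixed $r$, the set $P$ splits, up to a null set, into finitely many convex polytopes on which this pair is constant. Apply the definition of $\hat f$ on each of them, and add the resulting perturbations to $\phi_r$. This shows that $\hat f(p,s)\le t\hat f(p_1,s_1)+(1-t)\hat f(p_2,s_2)$.

\emph{Step 2: comparison with $\Phi$.} Let $s\in(0,\infty)^N$. By Step 1, $\hat f$ has a supporting affine function at $(p,s)$, which we write as $(p',s')\mapsto a\cdot(-p',1)+\lambda\cdot s'$. It lies below $f$. Dividing by $\sqrt{1+|p'|^2}$, we see that $(a,\lambda)\in\mathcal K$. Hence $\hat f(p,s)\le\Phi((-p,1),s)$.

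\emph{Step 3: conclusion.} Extend $h$ to a non-negative Lipschitz function on $\R^n$, mollify, and interpolate. This gives functions $g_j\ge0$, piecewise affine on triangulations whose mesh tends to zero, with $g_j\to h$ uniformly on $\omega$ and in $W^{1,1}(\omega)$. Let $\bar s$ be the mean of $\rho$ on $\omega$ if this belongs to $(0,\infty)^N$, and let $\bar s\coloneqq(1,\dots,1)$ otherwise. On each open simplex $P$ that meets $\omega$, set
\[
\bar\rho_j\coloneqq\frac{1-1/j}{|P\cap\omega|}\int_{P\cap\omega}\rho\dd x+\frac{\bar s}j .
\]
Then $\bar\rho_j\to\rho$ in $L^1(\omega)$, so $\mathcal S(g_j,\bar\rho_j)\to\mathcal S(h,\rho)$ by Lemma \ref{lem:Phi}(ii). Apply Step 2 and the definition of $\hat f$ on each simplex, with $\varepsilon$ small enough. This produces $h_j$ and $\rho_j$. The densities $\rho_j$ and $\bar\rho_j$ have the same integral on each $P\cap\omega$, which gives the assertions on $\rho_j$.
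\end{proof}

\section{Liminf inequality}

We first prove the part of the lower bound that does not involve adatoms.

\begin{proposition}\label{prop:normals}
Let $(h_k,v_k)$ be regular pairs that reach $Z$, with $\|E(v_k)\|_{L^2}+\hn(\Gamma_k)$ bounded. Assume that $h_k\to h$ in $L^1(\omega)$, that $v_k\to v$ in measure on bounded sets, and that $V_k\wtom V$. Then $(h,v)$ is admissible, $E(v_k)\rightharpoonup E(v)$ in $L^2(U)$, and $\Sigma=\Sigma_v\cup\Sigma(Z)$ has finite measure. Moreover, for all Borel sets $B\subset U$ and all $\xi\in\R^d$,
\begin{align}
\int_{B\times\overline{\Sp}}\nu\dd V&=\int_{B\cap\wG_h}\nu_h\dd\hn,\label{eq:flux}\\
\tau_\xi(B)\coloneqq\int_{B\times\overline{\Sp}}|\xi\cdot\nu|\dd V&\ge2\int_{B\cap\Sigma}|\xi\cdot\nu_\Sigma|\dd\hn .\label{eq:twice}
\end{align}
\end{proposition}

\begin{proof}
The area bound gives $h\in\bv(\omega)$. Identity \eqref{eq:flux} follows from $\nu_k\hn\llcorner\Gamma_k=-D\chi_{\Omega_k}$ in $U$. Theorem \ref{thm:closure}, and Korn's inequality in the substrate, give the weak convergence of the strains. They also give all the conditions of Definition \ref{def:adm} except $\hn(\Sigma_v)<\infty$.

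\emph{Step 1: the cuts of $v$.} Fix a rational $q\ge0$. Set $w_k\coloneqq v_k(\cdot-qe_d)$, $w\coloneqq v(\cdot-qe_d)$, and
\[
J\coloneqq J_w\cap\Omega_h^1=(J_v+qe_d)\cap\Omega^1_h .
\]
Since $\Omega_k-qe_d\subset\Omega_k$, we have $w_k\in W^{1,2}_{\rm loc}(\Omega_k;\R^d)$. We claim that
\begin{equation}\label{eq:J}
\tau_\xi\ge2|\xi\cdot\nu_J|\,\hn\llcorner J .
\end{equation}
By homogeneity and continuity, it suffices to consider unit vectors $\xi$ with $[w]\cdot\xi\ne0$ a.e.\ on $J_w$. Almost every unit vector has this property. Passing to a subsequence, we may assume that $w_k\to w$ and $\chi_{\Omega_k}\to\chi_{\Omega_h}$ a.e. Then almost every line $\ell$ parallel to $\xi$ has the following properties:
\begin{itemize}
\item the two convergences hold a.e.\ on $\ell\cap U$;
\item each $w_k\cdot\xi$ is locally absolutely continuous on $\ell\cap\Omega_k$, with derivative $E(w_k)\xi\cdot\xi$;
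\item $\ell$ meets each $\Gamma_k$ in finitely many points and crosses it transversally there, by \ref{B4};
\item at each point of $J\cap\ell$ the restriction of $w\cdot\xi$ jumps, while the restriction of $\chi_{\Omega_h}$ equals $1$ a.e.\ in a neighborhood (see \cite[Theorem 3.108]{AFP}).
\end{itemize}
Fix such a line, an open set $A\Subset U$, and $\varepsilon>0$. We show that
\begin{equation}\label{eq:line}
\liminf_k\Big[\#(\Gamma_k\cap A\cap\ell)+\varepsilon\int_{\Omega_k\cap A\cap\ell}|E(w_k)\xi\cdot\xi|^2\dd\ho\Big]\ge2\,\#(J\cap A\cap\ell).
\end{equation}
Take a subsequence along which the bracket converges to its lower limit, which we may assume finite. Around a point of $J\cap A\cap\ell$, take an arbitrarily short segment $I\subset A\cap\ell$ whose endpoints lie in $\Omega_k$ for large $k$. If $I$ missed $\Gamma_k$ for infinitely many $k$, then $I\subset\Omega_k$ for those $k$. We would get $w\cdot\xi\in W^{1,2}(I)$, which is false. So $I$ meets $\Gamma_k$ for large $k$. It does so at least twice, since both endpoints are in $\Omega_k$. This proves \eqref{eq:line}.

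Integrate over the lines, use Fatou's lemma and \ref{B4}, and let $\varepsilon\to0$. We obtain
\[
\tau_\xi(\overline A)\ge\liminf_k\int_{\Gamma_k\cap A}|\xi\cdot\nu_k|\dd\hn\ge2\int_{J\cap A}|\xi\cdot\nu_J|\dd\hn .
\]
Letting $A$ decrease to an arbitrary compact subset of $U$ gives \eqref{eq:J}.

\emph{Step 2: the segments of $\Sigma(Z)$.} Let $d=2$ and $(x_0,t)\in Z$. Choose $x_k$ with $(x_k,h_k(x_k))\to(x_0,t)$. As in \cite{CF}, split $\Gamma_k$ into the parts $\Gamma_k^-$ and $\Gamma^+_k$ to the left and to the right of $x_k$. The divergence theorem on $\Omega_k\cap\{x<x_k\}$ gives, in $U$,
\[
\nu_k\ho\llcorner\Gamma_k^-\wtom\pi^-\coloneqq-D\chi_{\Omega_h\cap\{x<x_0\}}-e_1\ho\llcorner\big(\{x_0\}\times(-\infty,t)\big).
\]
On the line $\{x=x_0\}$, the measure $\pi^-$ has density $(\chi_{\{y<h(x_0^-)\}}-\chi_{\{y<t\}})e_1$. In the same way, the limit $\pi^+$ of $\nu_k\ho\llcorner\Gamma_k^+$ has density $(\chi_{\{y<t\}}-\chi_{\{y<h(x_0^+)\}})e_1$ there. On the segment $I\coloneqq\Sigma(\{(x_0,t)\})$, both densities are $\pm e_1$. By lower semicontinuity of the total variation,
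\[
\tau_\xi\ge|\xi\cdot\pi^-|+|\xi\cdot\pi^+|\ge2|\xi\cdot e_1|\,\ho\llcorner I .
\]
Since $V$ is finite, only countably many vertical lines carry a nonempty segment $I$.

\emph{Step 3.} The set $\Sigma$ is thus a countable union of sets on which \eqref{eq:twice} holds. So \eqref{eq:twice} holds on $\Sigma$. Summing over $\xi=e_1,\dots,e_d$ shows that $\hn(\Sigma)<\infty$.
\end{proof}

\begin{theorem}\label{thm:liminf}
Let $(h_k,v_k,\mu_k)\in\Ar$ converge to $(h,v,\mu)$ and reach $Z$. Then
\[
\liminf_k\f(h_k,v_k,\mu_k)\ge\g_Z(h,v,\mu).
\]
If moreover $\mu_k(U)\to m$, then $\mu(U)\le m$, and $\theta_\partial(m-\mu(U))$ can be added to the right-hand side.
\end{theorem}

\begin{proof}
The inequality $\mu(U)\le m$ follows from weak$^*$ convergence. For the rest, we may assume that the energies converge to a finite limit. Write $\mu_k=u_k\hn\llcorner\Gamma_k$ and $\sigma_k\coloneqq\psi(\nu_k,u_k)\hn\llcorner\Gamma_k$. By \eqref{eq:H} the areas are bounded. Along a subsequence, $\sigma_k\wtom\sigma$, $V_k\wtom V$, and $\int_{\Gamma_k}\nu_k\dd\hn\to\bar\xi$. Proposition \ref{prop:normals} applies. With \eqref{eq:E} and the convexity of $W$, it gives $\liminf_k\mathcal E(h_k,v_k)\ge\mathcal E(h,v)$.

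\emph{Step 1: the energy in $U$.} Let $(a,\lambda),(b,\lambda)\in\mathcal K$. Then
\[
\psi(\nu,s)\ge\max\{a\cdot\nu,b\cdot\nu\}+\lambda\cdot s=\frac{a+b}2\cdot\nu+\frac12|(a-b)\cdot\nu|+\lambda\cdot s .
\]
Evaluate at $(\nu_k,u_k)$, test with a non-negative function in $C_c(U)$, and pass to the limit. By \eqref{eq:flux} and \eqref{eq:twice},
\[
\sigma\ge\frac{a+b}2\cdot\nu_h\,\hn\llcorner\wG_h+|(a-b)\cdot\nu_\Sigma|\,\hn\llcorner\Sigma+\lambda\cdot\mu .
\]
The measures $\hn\llcorner\wG_h$, $\hn\llcorner\Sigma$, and $|\mu^s|$ are mutually singular. The densities of $\sigma$ with respect to them are therefore at least
\[
\frac{a+b}2\cdot\nu_h+\lambda\cdot u,\qquad(a-b)\cdot\nu_\Sigma+\lambda\cdot u,\qquad\lambda\cdot\frac{\mathrm d\mu^s}{\mathrm d|\mu^s|},
\]
respectively. Take the supremum over a countable dense set of such triples $(a,b,\lambda)$. By the definition of $\Phi$ and by Lemma \ref{lem:dual}, $\sigma(U)$ is at least the sum of the last three terms of \eqref{eq:G}. This proves the first assertion.

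\emph{Step 2: the energy that leaves $U$.} Assume that $\mu_k(U)\to m$, and let $\phi\in C_c(U;[0,1])$. By $\psi\ge\Phi$ and Jensen's inequality,
\[
\sigma_k(U)\ge\int\phi\dd\sigma_k+\Phi\Big(\int_{\Gamma_k}(1-\phi)\nu_k\dd\hn,\int(1-\phi)\dd\mu_k\Big).
\]
Let $k\to\infty$, and then $\phi\uparrow1$. Since $\Phi$ is lower semicontinuous,
\[
\liminf_k\sigma_k(U)\ge\sigma(U)+\Phi\Big(\bar\xi-\int_{\wG_h}\nu_h\dd\hn,\ m-\mu(U)\Big).
\]
Both $\bar\xi$ and $\int_{\wG_h}\nu_h\dd\hn$ have vertical component $|\omega|$. So the last term is at least $\theta_\partial(m-\mu(U))$.
\end{proof}

\section{Limsup inequality}

\begin{theorem}\label{thm:limsup}
Let $(h,v,\mu)$ be a configuration, and let $\supp\mu\subset Z\subset\omega\times[0,\infty)$. Assume that $\g_Z(h,v,\mu)<\infty$, and let $m\ge\mu(U)$. Then there are $(h_k,v_k,\mu_k)\in\Ar$ such that
\begin{equation}\label{eq:approx}
(h_k,v_k)\to(h,v)\text{ strongly},\qquad\mu_k\wtom\mu,\qquad\mu_k(U)\to m,\qquad(h_k)_k\text{ reaches }Z,
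\end{equation}
with $v_k=v$ in the substrate, and
\[
\limsup_k\f(h_k,v_k,\mu_k)\le\g_Z(h,v,\mu)+\theta_\partial\big(m-\mu(U)\big).
\]
If $M\coloneqq\int_\omega h\dd x>0$ and $m\in(0,\infty)^N$, the sequence can be taken in $\Ar(m,M)$.
\end{theorem}

It suffices to test \eqref{eq:approx} on countable dense subsets of $C_c(U)$ and of $Z$. So \eqref{eq:approx} says that countably many quantities tend to zero, and diagonal arguments are allowed. We first construct the profiles and the displacements.

\begin{proposition}\label{prop:geom}
Let $(h,v)$ be admissible, and let $\Sigma=\Sigma_v\cup\Sigma(Z)$ have finite measure. There are regular pairs $(h_k,v_k)$ that converge strongly to $(h,v)$, reach $Z$, and satisfy $\int\phi\dd V_k\to\int\phi\dd V$ for all bounded continuous $\phi$ on $U\times\overline{\Sp}$, where
\begin{equation}\label{eq:V}
\int\phi\dd V\coloneqq\int_{\wG_h}\phi(\x,\nu_h)\dd\hn+\int_\Sigma\big[\phi(\x,\nu_\Sigma)+\phi(\x,-\nu_\Sigma)\big]\dd\hn .
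\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: opening the cuts of $v$.} We find regular pairs that converge strongly to $(h,v)$, with
\begin{equation}\label{eq:area1}
\limsup_k\hn(\Gamma_k)\le\hn(\wG_h)+2\hn(\Sigma_v).
\end{equation}
The pairs $(\min\{h,T\},v\chi_{\{y<T\}})$ are admissible and converge strongly to $(h,v)$ as $T\to\infty$. This truncation increases neither term on the right of \eqref{eq:area1}. So we may assume $h\le T$.

Fix $\eta\in(0,1)$, and let $g$ be given by Lemma \ref{lem:below}. Apply Lemma \ref{lem:grid} with $|\omega\setminus\omega'|\le\eta$ and $\delta\le\eta$. Set
\[
\hat g\coloneqq\min\{g-2\eta,b_\delta\},\qquad\text{so that}\qquad-2\eta\le\hat g\le T+1,\qquad\Omega_{\hat g}=\Omega_{g-2\eta}\cap G_\delta .
\]
For small $\delta$, the points of $U$ within distance $L\delta$ of $\Omega_{g-2\eta}$ lie in $\Omega_{g-\eta}$. By Lemma \ref{lem:grid}(i), the perimeter of $\Omega_{\hat g}$ in $U$ is then at most
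\[
\hn(\Gamma_g)+\hn(\Omega_{g-2\eta}\cap\partial G_\delta)\le\hn(\wG_h)+2\hn(\Sigma_v)+(1+C)\eta,
\]
where $C$ depends only on $d$. By Lemma \ref{lem:grid}(ii), $|\Omega_h\setminus G_\delta|\le|R_\delta|+(T+2)\eta$. Hence, by (ii) and (iii), we can choose $\delta=\delta(\eta)$ so small that, as $\eta\to0$,
\begin{gather*}
\hat g\to h\ \text{ in }L^1(\omega),\qquad E(w_\delta)\chi_{\Omega_{\hat g}}\to E(v)\ \text{ in }L^2(U),\\
w_\delta\chi_{\Omega_{\hat g}}\to v\ \text{ in measure on bounded sets}.
\end{gather*}
The map $w_\delta$ is Lipschitz on bounded sets. So these convergences persist if we replace $\hat g$ by a Lipschitz function $\tilde g:\omega\to[-2\eta,T+1]$ that is close enough to it in $L^1$. By \ref{B2}, we can do so while adding at most $\eta$ to the area. Translating $(\tilde g,w_\delta\chi_{\Omega_{\tilde g}})$ upward by $2\eta$ gives a regular pair. Letting $\eta\to0$ proves \eqref{eq:area1}.

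\emph{Step 2: reaching $Z$.} We modify the sequence so that it reaches $Z$ and
\begin{equation}\label{eq:area2}
\limsup_k\hn(\Gamma_k)\le\hn(\wG_h)+2\hn(\Sigma).
\end{equation}
Given a Lipschitz profile $g\ge0$, a point $x_0\in\omega$, and $t\ge0$, consider the spike
\[
g_r(x)\coloneqq g(x)+\big(1-|x-x_0|/r\big)^+\big(t-g(x)\big).
\]
Then $g_r\ge0$, $g_r(x_0)=t$, and $g_r\to g$ in $L^1$ as $r\to0$. Also $|\nabla g_r|\le|\nabla g|+r^{-1}|t-g|\chi_{B_r(x_0)}$. So the spike adds an area of at most $o(1)$ if $d\ge3$, and of at most $2|t-g(x_0)|+o(1)$ if $d=2$.

Let $d\ge3$, and take a dense sequence $(x_i,t_i)$ in $Z$. Add $k$ disjoint spikes to $h_k$, with tips within distance $1/k$ of $(x_1,t_1),\dots,(x_k,t_k)$. If they are thin enough, \eqref{eq:area2} holds, and strong convergence is preserved by Remark \ref{rem:ext}.

Let $d=2$, and let $Y$ be the set of points reached by the sequence of Step 1. By Remark \ref{rem:reach}, $Y$ contains $\{h^-\le y\le h^+\}$. It also contains the support of $\ho\llcorner\Sigma_v$ in $U$. Indeed, by \eqref{eq:twice}, an open ball that misses infinitely many $\Gamma_k$ meets $\Sigma_v$ in a null set. The set $\Sigma(Z)$ is a disjoint union of countably many vertical segments $I_i$. Each has one endpoint of the form $(x_i,h^\pm(x_i))$, and we call the other $(x_i,t_i)$. Let $(x_i,y_i)$ be the point of $Y\cap\overline{I_i}$ nearest to $(x_i,t_i)$. Then
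\[
|t_i-y_i|\le\ho(I_i\setminus\Sigma_v).
\]
Given $l$, choose $k\ge l$ such that $\Gamma_k$ has distinct points within distance $l^{-2}$ of the points $(x_i,y_i)$, $i\le l$. At these points add thin disjoint spikes with tips at heights $t_i$. The added length is at most $2\ho(\Sigma(Z)\setminus\Sigma_v)+3/l$. As $l\to\infty$ we obtain a strongly convergent sequence that satisfies \eqref{eq:area2} and reaches every $(x_i,t_i)$. By Remark \ref{rem:reach}, it reaches $\{h^-\le y\le h^+\}\cup\bigcup_i\overline{I_i}$, which contains $Z$.

\emph{Step 3: the limit of the normals.} Let $V'$ be a weak$^*$ limit point of $(V_k)_k$. Disintegrate it as $V'=\pi\otimes V'_\x$, with probability measures $V'_\x$. By \eqref{eq:flux}, $\pi\ge\hn\llcorner\wG_h$. By \eqref{eq:twice}, for $\xi$ in a countable dense set of unit vectors, $\pi\ge2\hn\llcorner\Sigma$. Now \eqref{eq:area2} forces
\[
\pi=\hn\llcorner\wG_h+2\hn\llcorner\Sigma,
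\]
and the total masses of the $V_k$ converge to that of $V'$.

At a.e.\ $\x\in\wG_h$, the barycenter of $V'_\x$ is the unit vector $\nu_h$, so $V'_\x=\delta_{\nu_h}$. At a.e.\ $\x\in\Sigma$, the barycenter is zero, and $\int|\xi\cdot\nu|\dd V'_\x\ge|\xi\cdot\nu_\Sigma|$ for all $\xi$. Taking $\xi=\nu_\Sigma(\x)$, we find $V'_\x=\frac12(\delta_{\nu_\Sigma}+\delta_{-\nu_\Sigma})$. Thus $V'=V$. Since no mass is lost, the convergence holds against all bounded continuous functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limsup}]
The elastic energy converges along every sequence that satisfies \eqref{eq:approx}. So we only estimate the surface terms. Let $\mathcal S_0\coloneqq\g_Z(h,v,\mu)-\mathcal E(h,v)$.

\emph{Step 1: placing the adatoms.} We first obtain \eqref{eq:approx} for $m=\mu(U)$, with $\limsup_k\mathcal S(h_k,\rho_k)\le\mathcal S_0$. Take $(h_k,v_k)$ and $V$ from Proposition \ref{prop:geom}, and fix $\varepsilon>0$.

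On $\Sigma$, fix a Borel orientation and a measurable splitting $u=u'+u''$ in $\R^N_+$ with
\[
\Phi(\nu_\Sigma,u')+\Phi(-\nu_\Sigma,u'')\le\Phi^c(\nu_\Sigma,u)+\varepsilon .
\]
By continuity, one can take $u'=(q_1u_1,\dots,q_Nu_N)$, where $q$ is the first suitable element in an enumeration of $(\mathbb Q\cap[0,1])^N$. Define $\bar u\in L^1(V;\R^N_+)$ by $\bar u(\x,\nu_h)=u$ on $\wG_h$, and by $\bar u(\x,\nu_\Sigma)=u'$, $\bar u(\x,-\nu_\Sigma)=u''$ on $\Sigma$. The projection of $\bar uV$ on $U$ is $\mu-\mu^s$. By Lemma \ref{lem:Phi}(ii), there is $\hat u\in C_c(U\times\overline{\Sp};\R^N_+)$ with
\[
\int\big(|\hat u-\bar u|+|\Phi(\nu,\hat u)-\Phi(\nu,\bar u)|\big)\dd V\le\varepsilon .
\]

Next, choose finitely many disjoint nonempty Borel sets $B_j\subset\supp\mu$, of diameter less than $\varepsilon$, with $|\mu^s|(U\setminus\bigcup_jB_j)\le\varepsilon$. Pick $\x_j\in B_j$ and set $s_j\coloneqq\mu^s(B_j)$. By Jensen's inequality, $\sum_j\theta(s_j)$ does not exceed the last term of \eqref{eq:G}. Let $\Gamma_{j,k}$ be the part of $\Gamma_k$ in the open ball with center $\x_j$ and radius $\dist(\x_j,\Gamma_k)+1/k$. It has positive area, and it shrinks to $\x_j$ because $\x_j\in Z$. On $\Gamma_k$, define
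\[
u_k(\x)\coloneqq\hat u\big(\x,\nu_k(\x)\big)+\sum_j\frac{s_j}{\hn(\Gamma_{j,k})}\chi_{\Gamma_{j,k}}(\x).
\]
Tested against bounded continuous functions, the measures $u_k\hn\llcorner\Gamma_k$ converge to the projection of $\hat uV$ plus $\sum_js_j\delta_{\x_j}$. By sub-additivity of $\Phi$,
\[
\limsup_k\int_{\Gamma_k}\Phi(\nu_k,u_k)\dd\hn\le\int\Phi(\nu,\hat u)\dd V+\sum_j\theta(s_j)\le\mathcal S_0+\varepsilon\big(1+\hn(\Sigma)\big).
\]
Let $\varepsilon\to0$ and take a diagonal sequence.

\emph{Step 2: the missing mass.} Let $s\coloneqq m-\mu(U)$, and choose $\zeta\in\R^n$ with $\theta_\partial(s)=\Phi((\zeta,0),s)$. Write $\zeta=-|\zeta|e$ with $|e|=1$. Set $\beta\coloneqq\sup_{x\in\omega}e\cdot x$ and $\omega_r\coloneqq\{x\in\omega:e\cdot x>\beta-r\}$. Every compact subset of $\omega$ misses $\omega_r$ for small $r$. Replace $h_k$ and $\rho_k$ by
\[
h_k+\frac{|\zeta|}{|\omega_r|}(e\cdot x-\beta+r)^+\qquad\text{and}\qquad\rho_k+\frac{s}{|\omega_r|}\chi_{\omega_r}.
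\]
The profile changes by at most $|\zeta|r$ in $L^1$, and the total mass increases by $s$. The argument of $\Phi$ in $\mathcal S$ changes by $((\zeta,0),s)\chi_{\omega_r}/|\omega_r|$. By sub-additivity, $\mathcal S$ increases by at most $\theta_\partial(s)$. Take $r=r_k$ small enough, and use Remark \ref{rem:ext}. We obtain \eqref{eq:approx}, together with
\begin{equation}\label{eq:S}
\limsup_k\mathcal S(h_k,\rho_k)\le\mathcal S_0+\theta_\partial\big(m-\mu(U)\big).
\end{equation}

\emph{Step 3: preparing the constraints.} This step is needed only for the last assertion, so let $M>0$ and $m\in(0,\infty)^N$. Multiply the components of $\rho_k$ by factors tending to $1$, so that $\int_\omega\rho_k=m$. Multiply $h_k$ by a factor $\gamma_k\le1$ tending to $1$, so that $\int_\omega h_k<M$, and restrict $v_k$ to the smaller subgraph. These changes preserve \eqref{eq:approx}. They preserve \eqref{eq:S} by Lemma \ref{lem:Phi}(ii), since $\nabla h_k$ and $\rho_k$ are bounded in $L^1$.

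\emph{Step 4: from $\Phi$ to $\psi$.} Apply Proposition \ref{prop:wriggle} and Remark \ref{rem:ext} to each $(h_k,\rho_k)$, and take a diagonal sequence. Then \eqref{eq:approx} holds, and \eqref{eq:S} holds with $\int_\omega f(\nabla h_k,\rho_k)\dd x$ in place of $\mathcal S(h_k,\rho_k)$. In the constrained case we can keep $\int_\omega\rho_k=m$ and $\int_\omega h_k<M$. We then translate the whole configuration upward by $(M-\int_\omega h_k)/|\omega|$, which tends to zero. This does not change the surface energy, and it gives an element of $\Ar(m,M)$.

\emph{Step 5: the substrate.} Let $r_k\coloneqq v-v_k$ for $y<0$. By strong convergence and Korn's inequality, $r_k\to0$ in $W^{1,2}(\omega\times(-1,0);\R^d)$. For $y>0$, set $r_k(x,y)\coloneqq(1-y)^+r_k(x,-y)$. Replacing $v_k$ by $v_k+r_k\chi_{\Omega_k}$ preserves regularity and strong convergence, and gives $v_k=v$ in the substrate.
\end{proof}

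\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $Z=\supp\mu$. By Remark \ref{rem:reach}, Theorem \ref{thm:liminf} gives $\overline\f\ge\g$. Theorem \ref{thm:limsup} with $m=\mu(U)$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
(a) The volume constraint passes to the limit. The formula then follows from Theorems \ref{thm:liminf} and \ref{thm:limsup} with $Z=\supp\mu$.

(b) The profiles are bounded in $\bv(\omega)$, the measures have fixed mass, and the strains are bounded in $L^2$. Along a subsequence, $h_k\to h$ in $L^1$ and $\mu_k\wtom\mu$. By Korn's inequality, after subtracting rigid motions, $(v_k)_k$ is bounded in $W^{1,2}(\omega\times(-R,0);\R^d)$ for every $R$. It remains to show that $(v_k)_k$ is totally bounded for convergence in measure on $\omega''\times(-1,T)$, for all open $\omega''\Subset\omega$ and all $T>0$.

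Choose $\omega''\Subset\omega'\Subset\omega$, and fix a small $\delta<1/6$. Let $G_k,w_k,R_k,O_k$ be given by Lemma \ref{lem:grid} for $(h_k,v_k)$. Up to a null set, $\omega''$ is covered by finitely many open cubes $D\subset\omega'$ of the grid $\delta\Z^n$. For each of them, $G_k\cap(D\times(-1,T))$ is a box $D\times(-1,t_k)$, where $t_k$ ranges in a finite subset of $[-2\delta,T]$. By (iii), $E(w_k)$ is bounded in $L^2$ of this box. By (ii), $w_k$ is bounded in $L^2(D\times(-1,-\frac12))$, since this set lies in $O_k$. Korn's inequality and Rellich's theorem show that $(w_k\chi_{G_k})_k$ is precompact in $L^2(\omega''\times(-1,T))$.

Since $\chi_{\Omega_k}$ converges, $(w_k\chi_{G_k\cap\Omega_k})_k$ is precompact in measure on $\omega''\times(-1,T)$. By (ii), it differs there from $v_k$ by at most $C'\delta$ in $L^2$, outside the set $R_k$ of measure at most $C'\delta$. Here $C'$ does not depend on $k$ or $\delta$. As $\delta$ is arbitrary, the claim follows.

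(c) A flat film with $v=0$ and constant density has finite energy, so $I\coloneqq\inf_{\Ar(m,M)}\f$ is finite. By definition, $\overline\f_{m,M}\ge I$. By (b), a minimizing sequence has a limit point $(h,v,\mu)$, and $\overline\f_{m,M}(h,v,\mu)\le I$.

If $\psi$ has the stated symmetry, so does $\Phi$. By convexity, $\theta(s)\le\Phi((\zeta,0),s)$ for all $\zeta$, and hence $\theta_\partial=\theta$. Let $s\coloneqq m-\mu(U)$ and $\x\in\wG_h$. Adding $s\delta_\x$ to $\mu$ does not change $\Sigma$, and it increases $\g$ by at most $\theta(s)$. By (a), $(h,v,\mu+s\delta_\x)$ is also a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
Take $Z\coloneqq\Gamma_h$. This set is closed in $U$ and has finite length, and $\Sigma(Z)=\Gamma^c_h$. The displacement, extended by zero, belongs to $W^{1,2}(U\setminus\Gamma_h;\R^2)$. So it is locally in $\gsbd$, with $J_v\sube\Gamma_h$. By \ref{B1}, $\Sigma_v\sube\Gamma_h^c$. Thus $(h,v)$ is admissible, and $\g_Z(h,v,\mu)$ is the claimed value.

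Consider a sequence with bounded energy that converges in the sense of \cite{CF}. Then $h_k\to h$ in $L^1$ by \cite[Lemma 2.5]{FFLM}, so the sequence also converges in our sense. By Hausdorff convergence, it reaches each point $(x,h(x))$. By Remark \ref{rem:reach}, it reaches $Z$. Theorem \ref{thm:liminf} gives the lower bound.

Conversely, take the sequence of Theorem \ref{thm:limsup} with $m=\mu(U)$. Since $v_k=v$ in the substrate, $v_k\in W^{1,2}(\Omega_k;\R^2)$. Since no mass is lost, $\mu_k\wtom\mu$ in $\R^2$. The profiles are bounded in $\bv$, and hence uniformly bounded. So the Hausdorff convergence of the complements amounts to two conditions.

First, every point outside $\Omega_h$ must be a limit of points outside $\Omega_k$. This holds because the sequence reaches $\Gamma_h$. Second, no point $(x,y)\in\Omega_h$ may be a cluster point of points outside $\Omega_k$. If there were one, a subsequence would reach a point $(x,t)$ with $0\le t<h(x)$. The segment $\{x\}\times[t,h(x))$ is disjoint from $\Gamma_h$ and carries no mass of $\mu$. Theorem \ref{thm:liminf}, applied with $Z\cup\{(x,t)\}$, would give along this subsequence
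\[
\liminf_k\f(h_k,v_k,\mu_k)\ge\g_Z(h,v,\mu)+2c_0\big(h(x)-t\big).
\]
This contradicts Theorem \ref{thm:limsup}. So the complements converge.

Finally, every ball compactly contained in $\Omega_h$ lies in $\Omega_k$ for large $k$. Strong convergence and Korn's inequality on such balls give $v_k\to v$ in $W^{1,2}_{\rm loc}(\Omega_h;\R^2)$. The constrained case follows from the last assertion of Theorem \ref{thm:limsup}.
\end{proof}

\end{document}
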